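\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\X}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sN}{\mathsf N}
\newcommand{\gr}{\op{gr}}
\newcommand{\DR}{\op{DR}}
\newcommand{\Hom}{\op{Hom}}
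\newcommand{\Pic}{\op{Pic}}
\newcommand{\Lie}{\op{Lie}}

\title[A Criterion for Fractional CY LG Models]{A Numerical Criterion for Fractional Calabi-Yau Landau-Ginzburg Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Favero and Kelly gave sufficient conditions for the derived category of a gauged Landau-Ginzburg model to have a Serre functor and to be fractional Calabi-Yau. We give necessary and sufficient conditions. When the critical locus is proper and connected, the dg category is fractional Calabi-Yau exactly when the canonical bundle is torsion on the reduced critical locus. Its dimension is then computed by the minimal exponent of the potential. For quasi-projective models we prove an abundance theorem, by which it suffices that the canonical class have degree zero on the curves in the critical locus. In the toric setting, this decides which phases are fractional Calabi-Yau without any Gorenstein hypothesis.
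\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The following categorical form of Serre duality is due to Bondal and Kapranov \cite{BK90}.

\begin{definition}
Let $\mathcal T$ be a triangulated category with finite-dimensional morphism spaces. An autoequivalence $S$ is a \textsf{Serre functor} if $\Hom(A,B)^\vee\cong\Hom(B,SA)$ naturally in $A$ and $B$. If $S^b\cong[a]$ with $b>0$, then $\mathcal T$ is \textsf{fractional Calabi-Yau} (FCY) of dimension $a/b$. It is \textsf{Calabi-Yau} if one can take $b=1$. When $\mathcal T$ is enhanced and $S^b\cong[a]$ as quasi-functors, we say that $\mathcal T$ is \textsf{FCY as a dg category}.
\end{definition}

For a smooth projective variety, being FCY is a numerical property. The derived category is FCY exactly when the canonical bundle is torsion. By the abundance theorem of \cite{Kaw85}, this happens exactly when the canonical class has degree zero on every curve.

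Many other FCY categories, such as the residual components of Fano hypersurfaces \cite{Kuz19}, come from gauged Landau-Ginzburg (LG) models \cite{Orl09}. Favero and Kelly \cite{FK18} asked which LG models are FCY. They showed that a Serre functor exists if the critical locus is proper, and that the category is FCY if, in addition, the canonical bundle of the whole total space is torsion. We replace both criteria by necessary and sufficient ones.

\subsection{General Results}

We work over an algebraically closed field of characteristic zero. Throughout, a reductive group $G$ acts on a smooth variety $X$, the character $\chi\colon G\to\gm$ has infinite order, and $w\in\Gamma(X,\cO(\chi))^G$. (A character of finite order gives a periodic category.) As in \cite{FK18}, we assume that
\[
\X:=[X/\ker\chi]
\]
has finite diagonal. It is then a smooth separated Deligne-Mumford stack with an action of $\gm=G/\ker\chi$. We write $n$ for its dimension, $\omega$ for its equivariant canonical bundle, and $\cZ\subseteq\X$ for the critical locus of $w$ with its \emph{reduced} structure. Set
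\[
\D:=\op{D}^{\op{abs}}[X,G,w].
\]

\begin{theorem}\label{thm:serre}
The category $\D$ has a Serre functor if and only if every connected component $\cZ'$ of $\cZ$ is of one of two types:
\begin{enumerate}[(I)]
\item $\cZ'$ is proper;
\item $[\cZ'/\gm]$ is a proper Deligne-Mumford stack.
\end{enumerate}
On objects supported on $\cZ'$, the Serre functor is $(-\otimes\omega)[n]$ in type (I) and $(-\otimes\omega)[n-1]$ in type (II). The spaces $\bigoplus_i\Hom(\E,\F[i])$ are all finite-dimensional if and only if $\cZ$ is proper.
\end{theorem}

Sufficiency in type (I) is the theorem of Favero and Kelly. They state it with $\omega_X$, which agrees with $\omega$ when $G$ is connected or abelian.

Let $\alpha$ be the \emph{minimal exponent} of $w$, that is, the smallest root of $b_w(-s)/(1-s)$, where $b_w$ is the Bernstein-Sato polynomial. Put $\alpha=0$ if $w=0$. Our main result is the following.

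\begin{theorem}\label{thm:main}
Suppose that $\cZ$ is nonempty, proper and connected. Consider the conditions:
\begin{enumerate}[(a)]
\item $\omega|_{\cZ}$ is torsion in $\Pic\cZ$;
\item $\D$ is FCY as a dg category;
\item $\D$ is FCY;
\item $\omega$ has degree zero on every proper curve mapping to $\cZ$.
\end{enumerate}
Then $(a)\Leftrightarrow(b)\Rightarrow(c)\Rightarrow(d)$. If the coarse space of $\X$ is quasi-projective, all four conditions are equivalent.

Moreover, whenever $\omega^{b}|_{\cZ}$ is trivial, $b\alpha$ is an integer and
\[
S^b\cong[\,b(n-2\alpha)\,].
\]
In particular, $\D$ is Calabi-Yau if $\omega|_{\cZ}$ is trivial.
\end{theorem}

Connectedness is no restriction. In general $\D$ is an orthogonal sum over the components of $\cZ$, and it is FCY exactly when the summands are FCY of one dimension. We do not know whether (d) implies (a) for models that are not quasi-projective.

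The criterion of \cite{FK18} requires $\omega$ to be torsion on all of $\X$. The earlier non-equivariant results of Dyckerhoff \cite{Dyc11}, Lin-Pomerleano \cite{LP13} and Preygel \cite{Pre} also start from a volume form on the total space. Theorem~\ref{thm:main} does not follow from these by shrinking or completing $\X$. In Example~\ref{ex:serre}, $\omega$ is trivial on $\cZ$ but has infinite order on its first infinitesimal neighborhood. For $w=0$, the implication $(d)\Rightarrow(a)$ is the abundance theorem for projective orbifolds with numerically trivial canonical class.

The proof uses the Hodge theory of vanishing cycles. The points where the minimal exponent is attained form a closed substack $\cC\subseteq\cZ$, whose structure was studied by Schnell-Yang \cite{SYa} and Park \cite{Par}. We show that sections of $\omega$ extend from $\cC$ to the derived critical locus, by a degeneration argument related to the Barannikov-Kontsevich theorem \cite{Sab99}. The Atiyah class of Platt \cite{Pla} and Kim-Polishchuk \cite{KP22} turns such an extension into an isomorphism of functors. To find a section under hypothesis (d), we use torsion points of cohomology jump loci \cite{Sim93,Sch15}, an approach to abundance taken in \cite{Kaw13,CKP12}. This gives a section only on a minimal stratum of $\cC$. The remaining step is to show that some minimal stratum is a whole connected component of $\cC$. For this we use the $\gm$-action and a weight argument; compare the purity theorem of \cite{DMSS15}.

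\subsection{Toric Results}

Let $N$ be a lattice and $\nu\subset N$ a finite set of primitive vectors spanning a strictly convex cone $\sigma$ of full dimension. Let $S_\nu\subseteq\gm^\nu$ be the associated Cox group. Choose an R-charge action of $\gm$ on $\mathbb A^\nu$, scaling a subset of the coordinates, and an $S_\nu$-invariant polynomial $w$ of R-charge one.

A \emph{phase} is a chamber of the secondary fan, or equivalently a semiprojective simplicial fan $\Sigma$ with support $\sigma$ and rays in $\nu$. Its semistable locus $U^\Sigma\subseteq\mathbb A^\nu$ gives a category $\D_\Sigma=\op{D}^{\op{abs}}[U^\Sigma,S_\nu\times\gm,w]$, a critical locus $\cZ_\Sigma$ and a minimal exponent $\alpha_\Sigma$. Let $\chi_K$ be minus the sum of the weights of $S_\nu$ on $\mathbb A^\nu$. A phase is \emph{minimal} if its closed chamber contains $\chi_K$, and \emph{maximal} if it contains $-\chi_K$.

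\begin{theorem}\label{thm:toric}
\hfill
\begin{enumerate}
\item Minimal and maximal phases $\Sigma_{\min}$, $\Sigma_{\max}$ exist. For every phase $\Sigma$ there are fully-faithful functors $\D_{\Sigma_{\min}}\to\D_\Sigma\to\D_{\Sigma_{\max}}$.
\item Let $\cZ_\Sigma$ be nonempty, proper and connected. Then $\D_\Sigma$ is FCY if and only if the toric boundary has degree zero on every curve in $\cZ_\Sigma$. Its dimension is then $\op{rk}N-2\alpha_\Sigma$.
\item If moreover $\Sigma$ is minimal (resp.\ maximal), then $\D_\Sigma$ is FCY if and only if $\cZ_\Sigma$ maps to a point of the GIT quotient of $\mathbb A^\nu$ for $\chi_K$ (resp.\ $-\chi_K$).
\end{enumerate}
\end{theorem}

The toric theorem of \cite{FK18} assumes that $\sigma$ is $\Q$-Gorenstein and that $\nu$ lies on one side of the hyperplane through its ray generators. Then one of the extremal phases has torsion canonical bundle, and the condition in (3) is automatic. Part (1) uses the same wall-crossing argument as \cite{FK18,BFK19}. The new content is in (2) and (3).

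\subsection{Plan of Paper}

Section~\ref{sec:serre} proves Theorem~\ref{thm:serre}. Section~\ref{sec:lines} studies when a line bundle acts trivially on $\D$. Section~\ref{sec:forms} extends volume forms to the derived critical locus. Section~\ref{sec:abundance} proves the abundance theorem and Theorem~\ref{thm:main}. Section~\ref{sec:toric} proves Theorem~\ref{thm:toric} and gives examples.

\section{Existence of Serre Functors}\label{sec:serre}

\subsection{Background on Factorizations}

We identify $G$-equivariant sheaves on $X$ with $\gm$-equivariant sheaves on $\X$. Let $\theta$ be the vector field on $\X$ that generates the action. Then $\theta w=w$, so $w$ vanishes on $\cZ$. A point is called \emph{fixed} if it is fixed in the coarse space.

A factorization is a sequence of equivariant coherent sheaves $\E^i$, with $\E^{i+2}=\E^i(\chi)$, and a correspondingly periodic map $d$ of degree one with $d^2=w$. The category $\D$ is the idempotent completion of the absolute derived category of factorizations. In it, $[2]=-\otimes\cO(\chi)$. We use the following standard facts; see \cite[\S3]{BFK14} and \cite{PV11}.
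\begin{enumerate}[(F1)]
\item Every equivariant coherent sheaf is a quotient of an equivariant vector bundle, and every factorization is isomorphic in $\D$ to a locally free one. For locally free $\E,\F$,
\[
\Hom(\E,\F[i])=\HH^i([X/G],\cH om(\E,\F)).
\]
\item The support of a locally free $\E$ is the locus where it is not locally contractible. It consists of the points $x\in\cZ$ at which the complex $\E|_x$ is not exact. The cohomology sheaves $\cH^q(\E,\F)$ of $\cH om(\E,\F)$ are coherent and supported on $\op{Supp}\E\cap\op{Supp}\F$. In particular, objects with empty support vanish.
\item For a reduced invariant closed substack $\mathcal B\subseteq\cZ$, let $\E_{\mathcal B}$ be the factorization with $\E^0=\cO_{\mathcal B}$ and $\E^1=0$. Its support is $\mathcal B$. For $w\ne0$ this holds because the residue field of a singular local ring has infinite projective dimension.
\end{enumerate}
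We also need two elementary remarks.
\begin{enumerate}[(E1)]
\item Two fixed points of a connected projective $\gm$-scheme are joined by a chain of invariant irreducible curves meeting in fixed points. Indeed, take a connected curve through both points and pass to its limit under the action.
\item On a connected, reduced, proper Deligne-Mumford stack, a section of a numerically trivial line bundle is either zero or nowhere zero. Indeed, any two points are joined by a chain of proper curves.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:serre}}

By (F1) and (F2), $\D$ is an orthogonal sum over the connected components of $\cZ$. We may therefore assume that $\cZ$ is connected and nonempty.

\emph{Sufficiency.} Let $\mathcal Y$ be a smooth Deligne-Mumford stack of dimension $m$, and $\cH$ a bounded coherent complex whose cohomology has proper support. Grothendieck duality \cite{Nir} on a thickening of the support gives a canonical perfect pairing between $\HH^0(\mathcal Y,\cH)$ and $\HH^m(\mathcal Y,\cH^\vee\otimes\omega_{\mathcal Y})$. This remains true for the unbounded complex $\cH=\cH om(\E,\F)$, with dual $\cH om(\F,\E)$, since only finitely many cohomology sheaves affect either group.

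In type (I), take $\mathcal Y=\X$ and pass to $\gm$-invariants. In this case
\[
\textstyle\bigoplus_i\Hom(\E,\F[i])=\HH^0(\X,\cH)\oplus\HH^1(\X,\cH)
\]
is finite-dimensional. In type (II), take for $\mathcal Y$ the open Deligne-Mumford locus of $[X/G]$. It has dimension $n-1$ and canonical bundle $\omega$.

\emph{Necessity when $\cZ$ has a fixed point.} Suppose that the coarse space $Z$ of $\cZ$ is not proper. We claim that $Z$ contains a closed, invariant, non-proper irreducible curve with a fixed point.

Some non-proper irreducible component has a fixed point $x$. This is clear if no component is proper. Otherwise a non-proper component meets a proper one, and their intersection has a fixed point. By Chow's lemma, there is a closed non-proper irreducible curve through $x$. Let $Y$ be the closure of the union of its translates. If $\dim Y=1$, we are done. Otherwise an equivariant resolution $Y'$ of $Y$ is a smooth quasi-projective surface, with an equivariant projective completion $Y''$. Both $Y'$ and $Y''\setminus Y'$ contain fixed points. Join them by a chain as in (E1). The first curve of the chain that leaves $Y'$ gives the required curve in $Z$.

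Write this curve as $\op{Spec}R$, and let $\E=\E_{\mathcal B}$ for its preimage $\mathcal B\subseteq\cZ$. The graded domain $R$ is either concentrated in degree zero, or has degrees that are unbounded and all of one sign. Sheaves supported on $\mathcal B$ have no higher cohomology. Hence, for every $\F$,
\[
\textstyle\bigoplus_j\Hom(\E,\F[2j])=\Gamma(\X,\cH^0(\E,\F))
\]
has a finite filtration by finitely generated graded $R$-modules. For $\F=\E$ it has $R$ as a subquotient, since $\cO\cdot\op{id}$ surjects onto $\cO_{\mathcal B}$. In particular it is infinite-dimensional.

If $R=R_0$, then $\op{End}(\E)$ is already infinite-dimensional. Otherwise, for one choice of sign, $\Hom(\E,\E[\pm2j])\neq0$ for arbitrarily large $j$, while $\Hom(\E,\F[\mp2j])=0$ for every $\F$ and $j\gg0$. Then no $\F$ can serve as $S\E$.

\emph{Necessity when $\cZ$ has no fixed point.} A closed orbit has finite stabilizer, so it supports a nonzero periodic object. Its total endomorphism space is infinite-dimensional. This completes the proof of the last assertion of the theorem.

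The stack $[\cZ/\gm]$ is now Deligne-Mumford. Suppose that it is not proper. It has a finite cover by a scheme \cite[Theorem 2.7]{EHKV01}, and properness can be tested on curves. So there is a finite morphism $p\colon C\to[\cZ/\gm]$ from a smooth connected curve that is either affine or non-separated. Let $\mathcal B$ be its image and $\E$ the corresponding object from (F3).

The sheaf $\cH^0(\E,\E)$ has support $\mathcal B$. By (F1), there are a vector bundle $\mathcal V$ and a generically surjective map
\[
\cH^0(\E,\E\otimes\mathcal V)=\cH^0(\E,\E)\otimes\mathcal V\longrightarrow p_*\cO_C .
\]
Sheaves supported on $\mathcal B$ have cohomology only in degrees $0$ and $1$. Put $i=0$ if $C$ is affine and $i=1$ if $C$ is non-separated. Then $H^i$ is right exact on these sheaves, and $H^i(C,\cO_C)$ is infinite-dimensional. The cokernel of our map has finite length, so $H^i(\cH^0(\E,\E\otimes\mathcal V))$ is infinite-dimensional. The local-to-global spectral sequence has only two columns, so $\Hom(\E,\E\otimes\mathcal V[i])$ is infinite-dimensional too. Hence there is no Serre functor. \qed

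\section{Line Bundles Acting on Factorizations}\label{sec:lines}

Let $L$ be an equivariant line bundle. In this section we give one sufficient and two necessary conditions for $-\otimes L$ to be the identity of $\D$. Let $T$ and $\Omega$ be the tangent and cotangent bundles of $\X$. Let
\[
\K:=\big[\textstyle\bigwedge^nT(-n\chi)\to\cdots\to T(-\chi)\to\cO\big]
\]
be the Koszul complex of $dw$, in degrees $-n,\dots,0$. It is the structure sheaf of the derived critical locus, and $\K\to\cO_{\cZ}$ is a map of dg algebras.

\begin{proposition}\label{prop:atiyah}
Suppose that some $s\in\HH^0([X/G],\K\otimes L)$ has nowhere vanishing image in $H^0(\cZ,L)$. Then $-\otimes L\cong\op{Id}$ as quasi-functors.
\end{proposition}

\begin{proof}
We recall the Atiyah class of \cite{KP22}. For a locally free factorization $\E$, consider the sequence of first jets on $\X$,
\[
0\to\Omega\otimes\E\xrightarrow{\iota}J(\E)\xrightarrow{q}\E\to0 .
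\]
The induced map $J(d)$ has square $w+\iota\circ(dw\otimes q)$. It follows that $\widetilde\E:=J(\E)\oplus(\Omega\otimes\E)[1]$ is a factorization of $w$ for the differential
\[
(j,\xi)\longmapsto\big(J(d)j-\iota\xi,\ dw\otimes qj-d\xi\big).
\]
Let $\mathcal A=[\cO\xrightarrow{dw}\Omega(\chi)]$, in degrees $0$ and $1$. The formula $(j,\xi)\mapsto(qj,\xi)$ defines a closed map $\widetilde\E\to\mathcal A\otimes\E$. Its composite with the projection to $\E$ is surjective with contractible kernel. So this projection has a section in $\D$, given by a zigzag of transformations of dg functors.

Iterate the section $n$ times and project to $\op{Sym}^n\mathcal A$. After rescaling its terms of positive degree, this complex is $\K^\vee$. We obtain a natural map $\E\to\K^\vee\otimes\E$, or equivalently a natural retraction $r\colon\K\otimes\E\to\E$ of the unit $\E\to\K\otimes\E$.

Represent $s$ by a roof of bounded complexes of vector bundles, and set
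\[
\tau=r\circ(s\otimes1)\colon L^{-1}\otimes\E\to\E .
\]
On an affine chart that trivializes $L$, the class $s$ is represented by a function $g$, and $\tau$ is multiplication by $g$. As $g$ is invertible along $\cZ$, the cone of $\tau$ has empty support. It vanishes by (F2).
\end{proof}

\begin{proposition}\label{prop:degree}
If $\E_{\cZ}\otimes L\cong\E_{\cZ}$ in $\D$, then $L$ has degree zero on every proper curve mapping to $\cZ$.
\end{proposition}

\begin{proof}
Let $f\colon C\to\cZ$ be a map from a smooth proper curve. A locally free model of $\E_{\cZ}$ pulls back to a $2$-periodic complex of vector bundles on $C$, which is exact at no point. One of its cohomology sheaves $\cH$ therefore has positive rank. Taking degrees in $\cH\cong\cH\otimes f^*L$ gives $\deg f^*L=0$.
\end{proof}

\begin{proposition}\label{prop:dg}
Let $\cZ$ be proper and connected. If $-\otimes L\cong\op{Id}$ as quasi-functors, then $L|_{\cZ}$ is torsion.
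\end{proposition}

\begin{proof}
By \cite[Theorem 5.15]{BFK14}, the isomorphism comes from an isomorphism of integral kernels. Forget the $\gm$-action. We get an isomorphism $\psi\colon\Delta_*\cO\to\Delta_*L$ of $2$-periodic factorizations of $w(x)-w(y)$ on $\X\times\X$. Pulling $L$ back from the first factor, we can form the powers $\psi^k\colon\Delta_*\cO\to\Delta_*L^k$.

Let $U\to\X$ be an affine \'etale chart with \'etale coordinates. Near the diagonal of $U\times U$, its structure sheaf is resolved by the Koszul factorization $P$ with differential
\[
d=\textstyle\sum_i(x_i-y_i)\iota_i+\sum_iw_i(x,y)\,e_i\wedge,
\qquad \sum_i(x_i-y_i)w_i=w(x)-w(y).
\]
We claim that an even closed endomorphism of $P$ has a single eigenvalue on the fiber at $(z,z)$ for each critical point $z$, and that this eigenvalue is a regular function of $z$.

Put $h_i=\partial d/\partial x_i$, so that $[d,h_i]=\partial_iw$. Antisymmetrized products of the $h_i$ define a chain map from $\K|_U$, regarded as $2$-periodic, to $\E nd(P)$. Its composite with the quasi-isomorphism $\E nd(P)\to\cH om(P,\cO_U)$ is unitriangular. So each even endomorphism is homotopic to the image of a cycle $\pi_0+\pi_2+\cdots$ with $\pi_k\in\bigwedge^kT_U$. On the fiber at $(z,z)$, we have $d=0$, and the $h_i$ satisfy the Clifford relations of the Hessian of $w$. Differentiating $\iota_{dw}\pi_k=0$ at $z$ shows that $\pi_k(z)$ lies in the $k$th exterior power of the kernel of the Hessian. For $k>0$ it thus lies in the radical of the Clifford algebra. The only eigenvalue is $\pi_0(z)$, which proves the claim.

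The pullback of $\Delta_*\cO$ to $U\times U$ is the direct image of the structure sheaf of $U\times_{\X}U$. The identity section is open and closed, so $P$ is a canonical direct summand. The eigenvalue of the $(P,P)$-entry of $\psi^k$ does not depend on the chart. It defines a section $\tau_k\in H^0(\cZ,L^k)$.

The derived fiber $\Phi$ of $\Delta_*\cO$ at $(z,z)$ is a sum of pieces indexed by $\op{Aut}(z)$, and the piece indexed by $1$ is the fiber of $P$. The group $1\times\op{Aut}(z)$ permutes the pieces transitively and commutes with $\psi$. So the ordinary trace of $\psi^k$ on $\Phi$ equals $\dim\Phi\cdot\tau_k(z)$. Since $\psi$ is invertible, this trace is nonzero for some $k>0$. By Proposition~\ref{prop:degree} and (E2), $\tau_k$ trivializes $L^k|_{\cZ}$.
\end{proof}

\section{Volume Forms on the Critical Locus}\label{sec:forms}

In this section and the next, $\cZ$ is nonempty, proper and connected. The two results we need, Corollary~\ref{cor:form} and Theorem~\ref{thm:abundance}, are unaffected by extension of algebraically closed fields. We therefore work over $\mathbb C$, and use GAGA freely for complexes with proper support.

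We may also assume that $w\ne0$. If $w=0$, use the potential $yz$ on $X\times\mathbb A^2$, with $y$ of weight $\chi$ and $z$ invariant. This does not change the derived critical locus, and it raises both $\alpha$ and the weight of a volume form by one.

\subsection{Hodge Modules on Stacks}

We use Saito's theory \cite{Sai88,Sai90} with right $D$-modules. Thus $F_p\DR(M)$ has the term $F_{p-i}M\otimes\bigwedge^iT$ in degree $-i$. A \emph{mixed Hodge module on $\X$} is a compatible family of algebraic mixed Hodge modules on the \'etale charts, whose weight-graded pieces are polarizable over $\X$. Vanishing cycles are of this kind, since Saito's polarizations on them are canonical. So are their subquotients.

\begin{lemma}\label{lem:strict}
Let $M$ be a mixed Hodge module on $\X$ with proper support.
\begin{enumerate}
\item Suppose that $M$ is pure with strict support $\mathcal Y$. Let $f\colon Y\to\mathcal Y$ be a generically finite surjection from a smooth projective variety. Let $M'$ be the Hodge module with strict support $Y$ extending the pullback of the generic variation of Hodge structure of $M$. Then $(\DR M,F)$ is a direct summand of $Rf_*(\DR M',F)$.
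\item The filtered complex $R\Gamma(\X,(\DR M,F))$ is strict.
\end{enumerate}
\end{lemma}

\begin{proof}
A map $f$ as in (1) exists by Chow's lemma and resolution. It is representable and projective, so Saito's direct image theorem applies on each chart. Hence $f_+M'$ is strict, has pure cohomology modules, and satisfies relative hard Lefschetz for an ample class on $Y$. Deligne's canonical splitting \cite{Del94} decomposes it into its cohomology modules, both as a complex of Rees modules and as a rational constructible complex. The two splittings are compatible because the construction is functorial. The part of $\cH^0f_+M'$ with strict support $\mathcal Y$ contains $M$ as a summand, by the trace map over a dense open substack. This proves (1).

It also shows that $R\Gamma(\X,M)$ is a summand of the pure Hodge complex $R\Gamma(Y,M')$. For general $M$, apply this to the strict support summands of $\gr^WM$. We find that $R\Gamma(\X,M)$ is a mixed Hodge complex, and these are strict for $F$ by \cite[8.1.9]{Del74}.
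\end{proof}

From now on, $\rho$ denotes a rank one complex local system of finite order on $\cZ$, extended to an analytic neighborhood. It is a summand of $\mathbb V\otimes\mathbb C$ for a rational local system $\mathbb V$ with finite monodromy. Hence Lemma~\ref{lem:strict}(2) also holds for $M\otimes\rho$ when $M$ is supported on $\cZ$. By the Kummer sequence, a line bundle on $\cZ$ of order dividing $b$ has the form $\cO\otimes\rho$ with $\rho^b$ trivial.

\subsection{The Microlocal $V$-filtration}

Let $B=\bigoplus_{j\in\Z}\omega\otimes\partial_t^j$, where $F_pB$ is the sum over $j\le p$. A vector field $\xi$ and the variable $t$ act by
\begin{align*}
(\eta\otimes\partial_t^j)\,\xi&=-\Lie_\xi\eta\otimes\partial_t^j+(\xi w)\eta\otimes\partial_t^{j+1},\\
t\,(\eta\otimes\partial_t^j)&=w\eta\otimes\partial_t^j-j\eta\otimes\partial_t^{j-1}.
\end{align*}
Thus $\gr^F_0\DR(B)=\K\otimes\omega$ on $\X$. Saito's microlocal $V$-filtration is a decreasing filtration of $B$ by $D_{\X}$-submodules, discretely indexed by $\Q$. It has the following properties; see \cite{Sai94} and \cite[\S1.3]{Sai16}.
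\begin{enumerate}[(V1)]
\item The operator $\partial_t$ maps $F_pV^\gamma$ isomorphically onto $F_{p+1}V^{\gamma-1}$, and $\partial_tt-\gamma$ is nilpotent on $\gr_V^\gamma$.
\item Up to a shift of $F$, the filtered module $\gr_V^\gamma$ is the $e^{-2\pi i\gamma}$-eigensummand of the vanishing cycle module $\varphi_w\Q^H[n]$. It is supported on $\cZ$.
\item The minimal exponent $\alpha$ is the largest $\gamma$ with $\omega\otimes1\subseteq V^\gamma$.
\end{enumerate}
We need one more property.
\begin{enumerate}
\item[(V4)] The complex $\gr^F_0\DR(V^{1+p})$ is acyclic for all large integers $p$.
\end{enumerate}
Indeed, $\bigoplus_{p\ge0}\gr^F_pV^1$ is coherent over $(\op{Sym}T)[t,t\partial_t]$ by \cite[\S3.4]{Sai88}. Here $t$ acts as $w$ and $t\partial_t$ acts as the symbol of $\theta$, so the module is coherent over $\op{Sym}T$. Its Koszul homology therefore vanishes in large degrees. By (V1), this is (V4).

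Put $M=\gr_V^\alpha$ and $\sN=\partial_tt-\alpha$. By (V1) and (V3), we have $F_0B\subseteq V^\alpha$ and $F_{-1}B\subseteq V^{\alpha+1}$. Hence
\[
F_{-1}M=0,\qquad F_0M=\omega|_{\cC}
\]
for a nonempty closed substack $\cC$. We have $\cC\subseteq\cZ$, because the lowest piece of a Hodge module is killed by the ideal of its reduced support. Since $\theta w=w$, the following identity holds in $M$:
\begin{equation}\label{eq:euler}
(\eta\otimes1)\,\theta=(\alpha\eta-\Lie_\theta\eta)\otimes1+\sN(\eta\otimes1).
\end{equation}

\begin{theorem}\label{thm:lift}
For every $\rho$, the restriction map
\[
\HH^0(\K\otimes\omega\otimes\rho)\longrightarrow H^0(\cC,\omega\otimes\rho)
\]
is surjective.
\end{theorem}

\begin{proof}
Choose $\gamma_0>\alpha$ with $\gr^F_0\DR(V^{\gamma_0})$ acyclic, and put $P=V^\alpha/V^{\gamma_0}$. Then $\K\otimes\omega=\gr_0^F\DR(V^\alpha)$ is quasi-isomorphic to $\gr_0^F\DR(P)$. Write $h(-)$ for the total dimension of hypercohomology after tensoring with $\rho$. With sums over $\alpha\le\gamma<\gamma_0$, we have
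\begin{align*}
h(\DR P)&=\textstyle\sum_\gamma h(\DR\gr_V^\gamma)=\sum_\gamma h(\gr^F\DR\gr_V^\gamma)\\
&\ge h(\gr^F\DR P)\ge h(\DR P).
\end{align*}
The first equality holds because the $D$-module $P$ is the sum of the generalized eigenspaces of $\partial_tt$. The second is (V2) together with Lemma~\ref{lem:strict}. The two inequalities come from the spectral sequences for $V$ and for $F$.

All these numbers are finite, so the spectral sequence for $V$ on $\gr^F\DR(P)\otimes\rho$ degenerates. Its degree zero summand therefore surjects, on hypercohomology, onto the first quotient $\gr_0^F\DR(M)\otimes\rho=\omega|_{\cC}\otimes\rho$.
\end{proof}

\begin{corollary}\label{cor:form}
If $\omega^b|_{\cZ}$ is trivial, then $b\alpha\in\Z$, and $L=\omega^b(b\alpha\chi)$ satisfies the hypothesis of Proposition~\ref{prop:atiyah}.
\end{corollary}

\begin{proof}
Choose $\rho$ with $\rho^b$ trivial and a nowhere vanishing section $\eta$ of $\omega\otimes\rho$ on $\cZ$. By Theorem~\ref{thm:lift}, $\eta|_{\cC}$ lifts to a class $s$. Since $H^0(\cZ,\cO)=\mathbb C$, the image of $s$ on $\cZ$ is $\eta$. So $s^b\in\HH^0(\X,\K\otimes\omega^b)$ maps to $\eta^b$.

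We have $\Lie_\theta\eta=\beta\eta$ for a constant $\beta$. Let $u=\eta\otimes1\in H^0(F_0M\otimes\rho)$. By strictness, its class $[u]\in\HH^0(\DR M\otimes\rho)$ is nonzero. The section $u\theta$ is the boundary of $u\otimes\theta$, so \eqref{eq:euler} gives $(\alpha-\beta+\sN)[u]=0$. As $\sN$ is nilpotent, $\beta=\alpha$.

Thus $\eta^b$ has weight $b\alpha$, in the normalization where $w$ has weight one. The component of $s^b$ of this weight is the required class.
\end{proof}

\section{Abundance for Landau-Ginzburg Models}\label{sec:abundance}

This section proves the following statement and then assembles Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:abundance}
Suppose that the coarse space of $\X$ is quasi-projective and that $\omega|_{\cZ}$ is numerically trivial. Then $\omega|_{\cZ}$ is torsion.
\end{theorem}

\subsection{Reductions}

We may assume that $\alpha$ is an integer. To see this, choose $e\ge2$ and $r$ with $\alpha+r/e\in\Z$. Replace $w$ by $w+y_1^e+\cdots+y_r^e$ on $X\times\mathbb A^r$, and $G$ by $\{(g,\lambda)\mid\chi(g)=\lambda^e\}$. This replaces $\cZ$ by $\cZ\times B\mu_e$. It adds $r/e$ to the minimal exponent by \cite[Theorem 0.8]{Sai94}.

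The coarse space of $\X$ is normal, so it has a linearized ample line bundle. Hence the coarse space $Z$ of $\cZ$ embeds equivariantly in a projective space. At a fixed point of $\cZ$, the operator $\Lie_\theta$ acts on the fiber of $\omega$ by a scalar $\beta$. An equivariant line bundle of degree zero on an orbit closure has equal weights at the two ends. By (E1), $\beta$ is therefore the same at all fixed points.

Put $Q=M/\sN M$, and let $j$ be the inclusion of $\{w\ne0\}$. Up to a Tate twist,
\begin{equation}\label{eq:Q}
Q\cong j_*\Q^H[n]\,/\,W_{n+1}.
\end{equation}
Indeed, write $\psi_1$ for the unipotent nearby cycles. Up to twists, $M=\psi_1/\ker\sN$ and $j_*\Q^H[n]/\Q^H[n]=\psi_1/\sN\psi_1$; see \cite[2.24]{Sai90}. The image of $\ker\sN$ in the latter is its lowest weight part, which gives \eqref{eq:Q}.

We index $W$ on $Q$ by \eqref{eq:Q}, so that $Q$ has weights $\ge n+2$. We keep the indexing of $F$ inherited from $B$. The map $\sN$ is strict and raises $F$ by one, so
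\[
F_{-1}Q=0,\qquad F_0Q=\omega|_{\cC}.
\]
The module $Q$ is $\gm$-equivariant, and so are the strict support summands of $\gr^WQ$. If $Q'$ is such a summand, then $F_0Q'$ is the direct image of a torsion-free sheaf on the normalization of its support \cite{Sai91}. In particular, this support lies in $\cC$ whenever $F_0Q'\neq0$.

\subsection{Minimal Centers}

\begin{definition}
A strict support summand $Q'$ of $\gr^W_\ell Q$, with support $\cC'$, is \textsf{minimal} if $F_0Q'\ne0$ and $F_0W_\ell Q=F_0Q$ near $\cC'$.
\end{definition}

Minimal summands exist: take the largest $\ell$ with $F_0\gr_\ell^WQ\neq0$. For a minimal summand, $F_0Q'$ is a quotient of $\omega$. By the preceding paragraph, $F_0Q'=\omega|_{\cC'}$ and $\cC'$ is normal. This is part of the theory of centers of minimal exponent in \cite{SYa}.

\begin{lemma}\label{lem:center}
Let $Q'$ be minimal. Then there is a $\rho$ on $\cZ$ such that $\omega\otimes\rho$ is trivial on $\cC'$. Moreover, $\beta=\alpha$.
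\end{lemma}

\begin{proof}
A power of $\omega|_{\cZ}$ descends to an element of the divisible group $\Pic^0(Z)$. So, for some $\rho_1$, the bundle $\omega|_{\cZ}\otimes\rho_1$ is the pullback of some $L\in\Pic^0(Z)$. The coarse space $C'$ of $\cC'$ is normal and projective. Hence there is a morphism $a\colon C'\to A$ to an abelian variety inducing $\Pic^0(A)\cong\Pic^0(C')$. Identify this group with the group of unitary characters $\xi$ of $\pi_1(A)$, and let $\xi_0$ correspond to $L^{-1}|_{C'}$. We show that $\xi_0$ has finite order.

Apply Lemma~\ref{lem:strict}(1) to $Q'\otimes\mathbb V$, where $\mathbb V$ has finite monodromy and $\mathbb V\otimes\mathbb C$ contains $\rho_1$. We get $f\colon Y\to\cC'$ and $M'$ such that $L|_{\cC'}$ is a direct summand of $Rf_*\gr^F\DR(M')$. The generic local system of $M'$ is of geometric origin, so $M'$ and its direct images have integral structures.

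We use the following theorem of Schnell \cite{Sch15}; see also \cite{PPS17}. For a polarizable Hodge module $P$ with integral structure on $A$, the loci $\{\xi\mid\dim H^k(A,P\otimes\xi)\ge m\}$ are finite unions of torsion translates of subtori of the character variety. By the decomposition theorem for $Y\to A$, the same holds for the loci $\{h\ge m\}$, where
\[
h(\xi):=\dim H^*(Y,M'\otimes\xi).
\]
For unitary $\xi$, strictness gives $h(\xi)=\dim\HH^*(Y,\gr^F\DR(M')\otimes\xi)$. The direct summand above therefore yields
\[
h(\xi)=\dim H^0(C',L\otimes a^*\xi)+h_1(\xi),
\]
with $h_1$ upper semicontinuous. By (E2), the first term is $1$ at $\xi_0$ and $0$ at every other unitary character. So $\xi_0$ is isolated among the unitary points of $\{h\ge h(\xi_0)\}$. A translate of a positive-dimensional subtorus has no isolated unitary points. Hence $\xi_0$ has finite order.

Let $\Lambda$ be the identity component of the kernel of $\Pic^0(Z)\to\Pic^0(C')$. Some power of $L$ lies in $\Lambda$, and $\Lambda$ is divisible. So $L$ is the product of a torsion element and an element of $\Lambda$. Dividing $\rho_1$ by this torsion element gives $\rho$.

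Finally, let $\eta$ trivialize $\omega\otimes\rho$ on $\cC'$. Then $\Lie_\theta\eta$ is a constant multiple of $\eta$, and evaluation at a fixed point shows that the constant is $\beta$. By \eqref{eq:euler}, the corresponding section $u$ of $F_0Q'\otimes\rho$ satisfies $u\theta=(\alpha-\beta)u$. In de Rham cohomology $[u\theta]=0$, while $[u]\ne0$ by strictness. Hence $\beta=\alpha$.
\end{proof}

\subsection{An Isolated Center}

Embed the coarse space $C$ of $\cC$ equivariantly in a projective space. Use homogeneous coordinates that are eigenvectors and do not vanish identically on $C$. Let $C_{\op{top}}\subseteq C$ be the locus where all coordinates of less than maximal weight vanish. It is nonempty, and it is open and closed in the fixed locus of $C$. Each of its points has an invariant affine neighborhood in $C$ on which all functions have weights $\le0$.

\begin{proposition}\label{prop:top}
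Near every point $x$ over $C_{\op{top}}$, all points of $\cC$ are fixed and $F_0Q=F_0W_{n+2}Q$.
\end{proposition}

\begin{proof}
By \cite[Theorem 4.1]{AHR20}, after replacing $\gm$ by a finite cover, there is an equivariant affine \'etale chart $U\to\X$ with a fixed point over $x$. We work on $U$, and shrink it to invariant affine neighborhoods of $x$ when needed.

Let $U^+$ be the zero locus of the functions of negative weight, and $U^-$ that of the functions of positive weight. Then $U^0=U^+\cap U^-$ is the fixed locus, and $w$ vanishes on $U^-$. The completed local ring of $\cC_U$ at $x$ is finite over that of $C$, so its homogeneous elements of positive weight are nilpotent. We may thus assume that
\begin{equation}\label{eq:minus}
\op{Supp}F_0Q\subseteq U^- .
\end{equation}
Let $\ell$ be the largest integer with $(F_0\gr_\ell^WQ)_x\ne0$. We may assume that $F_0W_\ell Q=F_0Q$ on $U$. Let $Q'$ be any strict support summand of $\gr^W_\ell Q|_U$ with $(F_0Q')_x\ne0$, and let $C'\subseteq U^-$ be its support. It suffices to prove that $C'\subseteq U^0$ and $\ell=n+2$.

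\emph{Step 1: $C'\subseteq U^0$.} We may assume that $\omega_U$ has a homogeneous generator $\eta$. By Lemma~\ref{lem:center}, $\Lie_\theta\eta=\alpha\eta$. By \eqref{eq:euler}, the corresponding generator $u$ of $F_0Q'$ satisfies $u\theta=0$.

On a smooth, dense, invariant open subset of $C'$, the section $u$ is a holomorphic top form with values in the smallest Hodge bundle of a polarized variation. The equation $u\theta=0$ says that its Lie derivative along $\theta$ vanishes. The polarization is flat, so $\mu=|u|^2$ is an invariant measure on $C'$. It is positive on nonempty open sets and zero on proper subvarieties. It is also locally finite, since sections of the lowest Hodge piece are locally square-integrable \cite{SYb,SZ}.

Choose a relatively compact analytic neighborhood $O$ of $x$ in $U^-$ with $\lambda O\subseteq O$ for all real $\lambda\ge1$. The sets $\lambda O$ decrease to $O\cap U^0$. Therefore
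\[
0<\mu(O)=\lim_{\lambda\to\infty}\mu(\lambda O)=\mu(O\cap U^0),
\]
which forces $C'\subseteq U^0$.

\emph{Step 2: $\ell=n+2$.} Let $k_\pm\colon U^\pm\to U$ and $i\colon U^0\to U$ be the inclusions, and $\pi_\pm\colon U^\pm\to U^0$ the limit maps. Put $\Theta=\pi_{+!}k_+^*$. On equivariant constructible complexes, $\Theta\cong\pi_{-*}k_-^!$ by Braden's theorem \cite{Bra03}. Since $w$ vanishes on $U^-$, we get $\Theta(j_*\Q^H[n])=0$. So \eqref{eq:Q} gives
\[
\Theta(Q)\cong\Theta(W_{n+1}j_*\Q^H[n])[1].
\]
The functor $\Theta$ does not increase weights. Hence $\cH^0\Theta(Q)$ has weights $\le n+2$.

Call a complex of mixed Hodge modules \emph{negligible} if $F_0$ vanishes on all its cohomology modules, with $F$ shifted as for $Q$. Equivalently, $\gr^F_p\DR$ is acyclic for all $p\le0$. Proper direct images preserve this property, because they commute with $\gr^F\DR$. Extension by zero across a principal divisor preserves it, because it does not change the index of the lowest Hodge piece \cite[\S2]{Sai90}. By \v Cech resolutions and localization triangles, the property is preserved by all functors $f_!$ and by restriction to locally closed subvarieties.

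By \eqref{eq:minus}, $Q$ is negligible on a neighborhood of $U^+\setminus U^0$. So the natural map $\Theta(Q)\to i^*Q$ has negligible cone. The map $i^*W_\ell Q\to i^*Q$ also has negligible cone, by the choice of $\ell$. The functor $\cH^0i^*$ is right exact, and $i^*Q'=Q'$ by Step 1. Applying the exact functor $F_0\gr^W_\ell$, we obtain
\[
F_0\gr_\ell^W\cH^0\Theta(Q)\cong F_0\gr_\ell^W\cH^0i^*Q\cong F_0\gr_\ell^W\cH^0i^*W_\ell Q\twoheadrightarrow F_0Q'\ne0 .
\]
Hence $\ell\le n+2$. Equality holds since $Q$ has weights $\ge n+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abundance}]
By Proposition~\ref{prop:top}, $C_{\op{top}}$ is open and closed in $C$, and $F_0Q=F_0W_{n+2}Q$ over it. The module $W_{n+2}Q$ is pure. Choose a strict support summand $Q'$ of it with $F_0Q'\ne0$ whose support $\cC'$ lies over $C_{\op{top}}$. Then $Q'$ is minimal, and $\omega|_{\cC'}=F_0Q'$ is a direct summand of $\omega|_{\cC}$. So $\cC'$ is a connected component of $\cC$.

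By Lemma~\ref{lem:center}, some $\omega\otimes\rho$ has a section on $\cC$ that vanishes nowhere on $\cC'$. By Theorem~\ref{thm:lift}, this section extends to $\cZ$. By (E2), the extension vanishes nowhere. Hence $\omega|_{\cZ}\cong\cO\otimes\rho^{-1}$ is torsion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:serre}, $S=(-\otimes\omega)[n]$. Suppose that $\omega^b|_{\cZ}$ is trivial. Corollary~\ref{cor:form} and Proposition~\ref{prop:atiyah} give isomorphisms of quasi-functors
\[
S^b=(-\otimes\omega^b)[bn]\cong(-\otimes\cO(-b\alpha\chi))[bn]=[b(n-2\alpha)].
\]
This proves $(a)\Rightarrow(b)$ and the dimension formula. The implication $(b)\Rightarrow(c)$ is clear.

If $S^b\cong[a]$, then squaring shows that $L=\omega^{2b}((bn-a)\chi)$ acts as the identity. So $(c)\Rightarrow(d)$ is Proposition~\ref{prop:degree}, and $(b)\Rightarrow(a)$ is Proposition~\ref{prop:dg}. In the quasi-projective case, $(d)\Rightarrow(a)$ is Theorem~\ref{thm:abundance}. \qed

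\section{Toric Landau-Ginzburg Models and Examples}\label{sec:toric}

\subsection{Proof of Theorem~\ref{thm:toric}}

The secondary fan is complete because $\sigma$ is strictly convex. So minimal and maximal phases exist.

We use the wall-crossing theorem of \cite{BFK19}, in the toric form recalled in \cite[\S5.1]{FK18}. Suppose that two chambers share a wall, and that $\chi_K$ lies in the closed half-space containing the first. Then the category of the first chamber is a semi-orthogonal component of the category of the second.

Choose a point in the interior of a minimal chamber, so close to $\chi_K$ that no hyperplane spanned by a wall strictly separates the two. Join the chamber of $\Sigma$ to this point by a generic segment. At each wall, $\chi_K$ lies in the closed half-space that the segment enters. Composing the resulting functors gives $\D_{\Sigma_{\min}}\to\D_\Sigma$. The same argument with $-\chi_K$ gives $\D_\Sigma\to\D_{\Sigma_{\max}}$. This proves (1).

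The stack $[U^\Sigma/S_\nu]$ has dimension $\op{rk}N$ and a quasi-projective coarse space. Its canonical class is minus the toric boundary. So (2) follows from Theorem~\ref{thm:main}.

If the closed chamber contains $\pm\chi_K$, then this stack maps to the GIT quotient for $\pm\chi_K$. A positive power of $\omega^{\pm1}$ is the pullback of an ample line bundle under this map. It is numerically trivial on the connected proper stack $\cZ_\Sigma$ exactly when $\cZ_\Sigma$ maps to a point. This proves (3). \qed

\subsection{Examples}

\begin{example}
Let $f_1,\dots,f_r$, of degrees $d_i\ge2$, define a smooth complete intersection in $\mathbb P^{m-1}$, with $\sum d_i\ne m$. Let $\gm$ act on $\mathbb A^m\times\mathbb A^r$ with weights $(1,\dots,1,-d_1,\dots,-d_r)$, and put $w=\sum p_if_i$. The phase $\{p\ne0\}$ is minimal in the Fano case and maximal otherwise. Its critical locus is the weighted projective stack $\mathbb P(d_1,\dots,d_r)$, on which $\omega=\cO(m-\sum d_i)$. So this phase is FCY if and only if $r=1$; compare \cite{KuP}. For $r=1$ we have $\alpha=m/d_1$, and we recover the familiar dimension $m-2m/d_1$.
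\end{example}

\begin{example}\label{ex:serre}
Let $\mathcal V$ be the non-split self-extension of $\cO$ on an elliptic curve, and put $Y=\mathbb P(\mathcal V)$. Let $E\subset Y$ be the distinguished section, with equation $f$. Then $\omega_Y=\cO(-2E)$, and $\cO(E)$ is trivial on $E$. It is nontrivial on the scheme $2E$, since its direct image to the curve is $\mathcal V$, while that of $\cO_{2E}$ is $\cO^{\oplus2}$. The kernel of $\Pic(2E)\to\Pic(E)$ is a vector space, so $\cO(E)|_{2E}$ has infinite order.

Let $X$ be the total space of $\cO_Y(-E)$, with fiber coordinate $p$. Let $G=\gm$ scale $p$, and put $w=pf$. Then $\cZ=E$, $n=3$ and $\alpha=1$, and $\omega$ is the pullback of $\cO(-E)$. Theorem~\ref{thm:main} gives $S\cong[1]$, as expected from the equivalence $\D\cong\op{D}^{\op b}(\op{coh}E)$. Yet $\omega$ is not torsion on any open or formal neighborhood of the critical locus.
\end{example}

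\begin{thebibliography}{EHKV01}

\bibitem[AHR20]{AHR20} J. Alper, J. Hall, D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).

\bibitem[BFK14]{BFK14} M. Ballard, D. Favero, L. Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES 120 (2014).

\bibitem[BFK19]{BFK19} M. Ballard, D. Favero, L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019).

\bibitem[BK90]{BK90} A. Bondal, M. Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. 35 (1990).

\bibitem[Bra03]{Bra03} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).

\bibitem[CKP12]{CKP12} F. Campana, V. Koziarz, M. P\u aun, \emph{Numerical character of the effectivity of adjoint line bundles}, Ann. Inst. Fourier 62 (2012).

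\bibitem[DMSS15]{DMSS15} B. Davison, D. Maulik, J. Sch\"urmann, B. Szendr\H oi, \emph{Purity for graded potentials and quantum cluster positivity}, Compos. Math. 151 (2015).

\bibitem[Del74]{Del74} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[Del94]{Del94} P. Deligne, \emph{D\'ecompositions dans la cat\'egorie d\'eriv\'ee}, in Motives, Proc. Sympos. Pure Math. 55 (1994).

\bibitem[Dyc11]{Dyc11} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011).

\bibitem[EHKV01]{EHKV01} D. Edidin, B. Hassett, A. Kresch, A. Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. 123 (2001).

\bibitem[FK18]{FK18} D. Favero, T. L. Kelly, \emph{Fractional Calabi-Yau categories from Landau-Ginzburg models}, Algebr. Geom. 5 (2018); arXiv:1610.04918.

\bibitem[Kaw85]{Kaw85} Y. Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985).

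\bibitem[Kaw13]{Kaw13} Y. Kawamata, \emph{On the abundance theorem in the case of numerical Kodaira dimension zero}, Amer. J. Math. 135 (2013).

\bibitem[KP22]{KP22} B. Kim, A. Polishchuk, \emph{Atiyah class and Chern character for global matrix factorizations}, J. Inst. Math. Jussieu 21 (2022); arXiv:1907.11441.

\bibitem[Kuz19]{Kuz19} A. Kuznetsov, \emph{Calabi-Yau and fractional Calabi-Yau categories}, J. Reine Angew. Math. 753 (2019).

\bibitem[KuP]{KuP} A. Kuznetsov, A. Perry, \emph{Serre functors and dimensions of residual categories}, preprint (2021).

\bibitem[LP13]{LP13} K. Lin, D. Pomerleano, \emph{Global matrix factorizations}, Math. Res. Lett. 20 (2013).

\bibitem[Nir]{Nir} F. Nironi, \emph{Grothendieck duality for Deligne-Mumford stacks}, preprint (2008).

\bibitem[Orl09]{Orl09} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. 270 (2009).

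\bibitem[PPS17]{PPS17} G. Pareschi, M. Popa, C. Schnell, \emph{Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds}, Geom. Topol. 21 (2017).

\bibitem[Par]{Par} S. G. Park, \emph{The GIT stability and Hodge structures of hypersurfaces via minimal exponent}, arXiv:2510.14352.

\bibitem[Pla]{Pla} D. Platt, \emph{Chern character for global matrix factorizations}, arXiv:1209.5686.

\bibitem[PV11]{PV11} A. Polishchuk, A. Vaintrob, \emph{Matrix factorizations and singularity categories for stacks}, Ann. Inst. Fourier 61 (2011).

\bibitem[Pre]{Pre} A. Preygel, \emph{Thom-Sebastiani and duality for matrix factorizations}, arXiv:1101.5834.

\bibitem[Sab99]{Sab99} C. Sabbah, \emph{On a twisted de Rham complex}, Tohoku Math. J. 51 (1999).

\bibitem[Sai88]{Sai88} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).

\bibitem[Sai90]{Sai90} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).

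\bibitem[Sai91]{Sai91} M. Saito, \emph{On Koll\'ar's conjecture}, Proc. Sympos. Pure Math. 52, Part 2 (1991).

\bibitem[Sai94]{Sai94} M. Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France 122 (1994).

\bibitem[Sai16]{Sai16} M. Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.

\bibitem[Sch15]{Sch15} C. Schnell, \emph{Torsion points on cohomology support loci: from $D$-modules to Simpson's theorem}, London Math. Soc. Lecture Note Ser. 417 (2015).

\bibitem[SYa]{SYa} C. Schnell, R. Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

\bibitem[SYb]{SYb} C. Schnell, R. Yang, \emph{Hodge modules and singular Hermitian metrics}, arXiv:2003.09064.

\bibitem[SZ]{SZ} J. Shentu, C. Zhao, \emph{$L^2$-Dolbeault resolution of the lowest Hodge piece of a Hodge module}, arXiv:2104.04905.

\bibitem[Sim93]{Sim93} C. Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).

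\end{thebibliography}

\end{document}
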